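\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}

\title{A short proof of the threshold bias for the clique-factor game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $K_r$-factor game, Maker and Breaker take turns claiming one and $b$ edges of $K_n$, respectively, and Maker tries to cover the vertex set by disjoint copies of $K_r$. Liebenau and Nenadov proved that for every $r\ge4$ the threshold bias of this game has order $n^{2/(r+2)}$. We give a short proof of both bounds which quotes only the inequalities of Chernoff and Janson. Maker's strategy comes from a criterion for winning many games at once, together with an absorber found by depth-first search. Breaker's strategy comes from a single moment estimate.
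\end{abstract}

\section{Introduction}

This paper concerns a positional game in which one player tries to tile a complete graph with cliques. For background on positional games we refer to the books~\cite{BeckBook,HKSS}.

A \emph{Maker--Breaker game} $(X,\cF)$ consists of a finite \emph{board} $X$ and a family $\cF\se2^X$ of \emph{winning sets}. It is played with a \emph{bias} $b$, a positive integer. The players alternate, starting with Maker. She takes one free element of $X$ per turn, and Breaker takes $b$ free elements, or all of them if fewer are left. Maker wins if she ends up owning a winning set, and Breaker wins if she does not. Exactly one player has a winning strategy, and the largest bias for which this player is Maker is the \emph{threshold bias}.

Chv\'atal and Erd\H{o}s~\cite{CE} began the study of such games on the edge set of $K_n$ and showed, among other things, that the threshold bias for building a triangle has order $\sqrt n$. Bednarska and {\L}uczak~\cite{BL} found the order of the threshold bias for building any fixed graph. Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{ABKNP} proved that Maker can build all spanning graphs of maximum degree $\Delta$ against a bias of order $(n/\log n)^{1/\Delta}$. The basic example of such a graph is a \emph{$K_r$-factor}, a family of disjoint copies of $K_r$ covering all vertices. The game in which the $K_r$-factors are the winning sets was solved by Liebenau and Nenadov~\cite{LN}.

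\begin{theorem}[Liebenau and Nenadov]\label{thm:main}
For each integer $r\ge4$ there are constants $c,C>0$ such that, whenever $r$ divides $n$, the $K_r$-factor game on $K_n$ with bias $b$ is
\begin{enumerate}[label={(\roman*)}]
\item\label{main:M} won by Maker if $b<cn^{2/(r+2)}$, and
\item\label{main:B} won by Breaker if $b>Cn^{2/(r+2)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
It is enough to treat $n\ge n_0(r)$. Indeed, if $c\le1/n_0$ and $C\ge n_0^2$, then for $n<n_0$ no bias satisfies~\ref{main:M}, while in~\ref{main:B} Breaker takes all remaining edges in his first turn.
\end{remark}

The proof of~\ref{main:M} in~\cite{LN} uses the main theorem of~\cite{ABKNP}, the K{\L}R conjecture (proved with hypergraph containers in~\cite{BMS,ST}), Haxell's matching theorem~\cite{Haxell}, and a hierarchy of absorbing chains of different lengths, following~\cite{Krivelevich,Nenadov}. The proof of~\ref{main:B} reworks the Breaker strategy of~\cite{BL} for a board that grows during the game.

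We prove Theorem~\ref{thm:main} without these tools. Three observations make this possible. First, Maker can put a copy of $K_{r-1}$ into \emph{every} set of $\Theta(n/b)$ vertices, so she never has to keep track of her neighbourhoods. Second, absorbers of bounded size suffice if they are arranged along a path, and depth-first search finds such a path. Third, with two extra edges per turn Breaker can force the last two edges of any clique through a given vertex to avoid that vertex. After this, a potential function on the fixed board $E(K_n)$ is all he needs. Several ingredients are adapted from earlier work, and we give their sources where they appear.

\medskip
\noindent{\bf Structure of the paper.}\\
Section~\ref{sec:intuition} explains the exponent $2/(r+2)$ and proves a general winning criterion for Maker. Section~\ref{sec:prelim} collects notation and standard tools. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:Maker} and~\ref{sec:Breaker}.

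\section{Probabilistic intuition on many boards}\label{sec:intuition}

A \emph{$p$-random subset} of a finite set contains each element independently with probability $p$. A guiding principle of the subject, going back to~\cite{CE}, is to compare Maker's edges with a $p$-random subset of $E(K_n)$, where $p$ has order $1/b$. Her neighbourhoods then have size about $pn$. By~\cite{BL}, she can build a $K_{r-1}$ on that many vertices when $pn\cdot p^{r/2}$ is a large constant. As noted in~\cite{LN}, this gives $p=\Theta(n^{-2/(r+2)})$.

The difficulty is that she has to succeed in many places at once. The following criterion says that she can do so, provided a random set fails in each place with exponentially small probability.

\begin{theorem}\label{thm:criterion}
Let $0<p\le1/2$, and let $(X_i,\cF_i)$ be finitely many games whose boards are subsets of a finite set $X$. Let $\pi_i$ be the probability that a $p$-random subset of $X_i$ contains no member of $\cF_i$. If
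\begin{equation}\label{eq:criterion}
 \sum_i \pi_i\, e^{8bp^2|X_i|}<\frac12,
\end{equation}
then Maker, playing on $X$ against bias $b$, can claim a member of every $\cF_i$.
\end{theorem}

The proof combines two known ideas. Letting Maker toss a $p$-biased coin for one element after another is due to Ferber, Krivelevich and Naves~\cite{FKN}, and the order of the tosses is steered by a potential function in~\cite{ABKNP}. That an exponentially small failure probability outweighs the loss of a small part of the board is the idea behind Maker's strategy in~\cite{BL}. For a recent transference result for Picker--Chooser games, see~\cite{Nenadov26}.

\begin{proof}
Fix a deterministic strategy of Breaker. It suffices to find a random strategy that beats it with positive probability, since then Breaker has no winning strategy. We may discard all games with $\emptyset\in\cF_i$, so that $\pi_i\ge(1-p)^{|X_i|}$ for all $i$. We also note that $1-p\ge4^{-p}$.

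Let $R$ be a hidden $p$-random subset of $X$. Maker \emph{tests} an element by checking whether it lies in $R$. At any moment, let $T$ be the set of tested elements and $B$ the set of untested elements owned by Breaker. Call the elements outside $T\cup B$ \emph{fresh}, and put
\[
 \psi_i=(1-p)^{|X_i|+|T\cap X_i|}\;2^{|B\cap X_i|/b},\qquad
 \Psi=\sum_i\psi_i,\qquad
 w(x)=\sum_{i:\,x\in X_i}\psi_i .
\]
In one \emph{step}, Maker tests a fresh element $x$ for which $w(x)$ is largest. If $x\in R$, she claims $x$ and Breaker replies. If $x\notin R$, it is still her turn. The process ends when no fresh element is left. At that point she owns $M=R\cap T$, and she plays the rest of the game arbitrarily.

Consider one step, with $\psi_i$ and $w$ evaluated at its start. The test lowers $\Psi$ by exactly $p\,w(x)$ and increases no $\psi_i$. With probability $p$, Breaker then moves and takes a set $B'$ of at most $b$ fresh elements. Since $2^z\le1+z$ for $0\le z\le1$, this raises $\Psi$ by at most
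\[
 \sum_i\psi_i\,\frac{|B'\cap X_i|}{b}=\frac1b\sum_{y\in B'}w(y)\le w(x).
\]
So no step increases the expectation of $\Psi$. Initially $\Psi\le\sum_i\pi_i<1/2$. By Markov's inequality, the process ends with $\Psi<1$ with probability more than $1/2$. In that case every $i$ satisfies $2^{|B\cap X_i|/b}\le(1-p)^{-2|X_i|}\le2^{4p|X_i|}$, that is,
\begin{equation}\label{eq:share}
 |B\cap X_i|\le4bp|X_i|.
\end{equation}

Let $E_i$ be the event that, at the end of the process, \eqref{eq:share} holds but $M$ contains no member of $\cF_i$. Condition on a history of the process for which $E_i$ occurs. The elements of $B=X\sm T$ were never tested, so $R\cap B$ is a $p$-random subset of $B$. It misses $X_i$ with probability at least $(1-p)^{4bp|X_i|}\ge e^{-8bp^2|X_i|}$. If it does, then $R\cap X_i=M\cap X_i$ contains no member of $\cF_i$. Therefore
\[
 \pi_i\ge\Pr(E_i)\,e^{-8bp^2|X_i|},
\]
and~\eqref{eq:criterion} gives $\sum_i\Pr(E_i)<1/2$. Hence, with positive probability, the process ends with $\Psi<1$ and no $E_i$ occurs. Then $M$ contains a member of every $\cF_i$.
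\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on $r\ge4$ is fixed and $n$ is large. Constants in asymptotic notation may depend on $r$. For a graph $F$ we write $v(F)$ and $e(F)$ for its numbers of vertices and edges, and $e_F(T)$ for the number of its edges inside $T\se V(F)$. A \emph{$k$-set} is a set of size $k$, and $\binom S2$ is the set of pairs in $S$.

\subsection{Random subsets}

We use the following forms of the inequalities of Chernoff and Janson; see~\cite[Theorems~2.1 and~2.14]{JLR}.

\begin{theorem}\label{thm:CJ}
Let $R$ be a $p$-random subset of a finite set $X$.
\begin{enumerate}[label={(\alph*)}]
\item\label{chernoff} $\Pr(|R|\le p|X|/2)\le e^{-p|X|/8}$.
\item\label{janson} Let $A_1,\dots,A_N$ be non-empty subsets of $X$. Put $\mu=\sum_jp^{|A_j|}$ and $\bar\Delta=\sum p^{|A_i\cup A_j|}$, where the second sum is over all ordered pairs $(i,j)$ with $A_i\cap A_j\ne\emptyset$, including those with $i=j$. Then $R$ contains no $A_j$ with probability at most $e^{-\mu^2/(2\bar\Delta)}$.
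\end{enumerate}
\end{theorem}

The \emph{blow-up} $F(k)$ of a graph $F$ has a class of $k$ vertices for each vertex of $F$, and a complete bipartite graph between two classes for each edge of $F$. Choosing one vertex from every class gives a \emph{transversal} copy of $F$. We say that $F$ is \emph{$\rho$-sparse} if $e_F(T)\le1+\rho(|T|-2)$ for all $T\se V(F)$ with $|T|\ge2$. The next lemma is the standard application of Janson's inequality.

\begin{lemma}\label{lem:blowup}
Let $F$ be a $\rho$-sparse graph with at least one edge, and suppose that $kp^\rho\ge1$. Then a $p$-random subset of the edges of $F(k)$ contains no transversal copy of $F$ with probability at most $\exp(-2^{-v(F)-1}pk^2)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:CJ}\,\ref{janson} to the edge sets of the transversal copies, so that $\mu=k^{v(F)}p^{e(F)}$. Two copies that share an edge agree in a set $T$ of at least two classes. The pairs that agree exactly in $T$ contribute to $\bar\Delta$ at most
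\[
 \frac{\mu^2}{k^{|T|}p^{e_F(T)}}\le\frac{\mu^2}{pk^2\,(kp^\rho)^{|T|-2}}\le\frac{\mu^2}{pk^2}.
\]
Summing over $T$ gives $\bar\Delta\le2^{v(F)}\mu^2/(pk^2)$.
\end{proof}

\subsection{Beck's criterion}

Breaker will use the counting form of Beck's biased version~\cite{Beck82} of the Erd\H{o}s--Selfridge theorem~\cite{ES}. We include the proof to make clear that he can make other moves alongside it.

\begin{lemma}\label{lem:beck}
Let $A_1,\dots,A_N$ be subsets of the board, not necessarily distinct. Using at most $q$ elements per turn, and whatever else he claims, Breaker can ensure that Maker owns all of $A_j$ for at most $(q+1)\sum_j(q+1)^{-|A_j|}$ indices $j$.
\end{lemma}

\begin{proof}
Give $A_j$ the value $0$ if Breaker owns one of its elements, and otherwise the value $(q+1)^{-u}$, where $u$ is the number of its free elements. The \emph{weight} of a free element is the total value of the sets containing it. When Breaker takes an element, the total value of all sets drops by its weight, and no weight increases. When Maker takes an element, the total value rises by $q$ times its weight.

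In each turn, Breaker takes a free element of largest weight $q$ times in succession. If Maker's next element has weight $w$, then each of these $q$ elements had weight at least $w$ when it was taken. So the total value never exceeds what it was after Maker's first move, which is at most $(q+1)\sum_j(q+1)^{-|A_j|}$. Each set owned by Maker has value~$1$.
\end{proof}

\section{Maker's strategy}\label{sec:Maker}

Maker will use Theorem~\ref{thm:criterion} to build a graph with four properties that together force a $K_r$-factor. One of them involves a standard gadget of the absorbing method.

Let $S$ be an $r$-set of vertices. An \emph{$S$-absorber} consists of an $r$-clique $\{y_x:x\in S\}$ and, for each $x\in S$, an $(r-1)$-clique $Q_x$ whose vertices are all joined to $x$ and to $y_x$. These $r+1$ cliques are disjoint from one another and from $S$, and their $r^2$ vertices are the \emph{inner} vertices of the absorber.

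\begin{observation}\label{obs:absorber}
The inner vertices of an $S$-absorber are tiled by the $r$-cliques $Q_x\cup\{y_x\}$, $x\in S$. The inner vertices together with $S$ are tiled by the $r$-cliques $Q_x\cup\{x\}$, $x\in S$, and the $r$-clique $\{y_x:x\in S\}$.
\end{observation}

A \emph{link} between two disjoint $r$-sets $I$ and $J$ consists of one $S$-absorber for every $r$-set $S\se I\cup J$, where the sets of inner vertices are disjoint from one another and from $I\cup J$. A link has $h=r^2\binom{2r}{r}$ inner vertices in total.

\begin{definition}
Let $m,d,s$ be positive integers. A graph $G$ with a vertex partition $V_1\cup V_2$ is \emph{$(m,d,s)$-good} if the following hold.
\begin{enumerate}[label={(G\arabic*)}]
\item\label{G:deg} Every vertex has at least $2d$ neighbours in $V_1$.
\item\label{G:exp} For every set $U$ of at least $m$ vertices, fewer than $s$ vertices of $G$ have fewer than $2d$ neighbours in $U$.
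\item\label{G:clique} Every set of $d$ vertices contains a copy of $K_{r-1}$.
\item\label{G:link} Let $\cI$ and $\cJ$ each consist of $m$ sets of $r$ vertices, let $W$ be a set of $hm$ vertices, and suppose that these $2m+1$ sets are pairwise disjoint. Then there is a link between some $I\in\cI$ and some $J\in\cJ$ with all inner vertices in $W$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:factor}
Suppose that $rs\le d$, $s\le m$ and $|V_2|\ge(r+4)(r+h)m$. Then every $(m,d,s)$-good graph whose order is divisible by $r$ has a $K_r$-factor.
\end{lemma}

We prove Lemma~\ref{lem:factor} in Section~\ref{sec:factor}. To obtain~\ref{G:link}, we treat $I$ and $J$ as single vertices. (Contraction is used to find absorbers in a different way in~\cite{FK}.) Let $F$ be the graph obtained from a link by contracting $I$ to a vertex $a$ and $J$ to a vertex $a'$. A link has no edges inside $I\cup J$, and each inner vertex has at most one neighbour there. So no edges are lost or merged in the contraction.

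\begin{lemma}\label{lem:sparse}
The graph $K_{r-1}$ is $\frac r2$-sparse, and $F$ is $\frac{r+2}2$-sparse.
\end{lemma}

\begin{proof}
For $2\le j\le r-1$ we have $\binom j2-1=\frac{j+1}2(j-2)\le\frac r2(j-2)$, which proves the first claim.

List the vertices of $F$ in groups. Start with $\{a,a'\}$. Then, for each absorber, list one vertex $y_x$, then the other $r-1$ vertices $y_{x'}$, and then the cliques $Q_x$ one at a time. Every group has at most $r-1$ vertices, and every vertex has at most two neighbours in earlier groups.

Given $T\se V(F)$ with $|T|\ge2$, restrict the groups to $T$ and move the first two vertices of $T$ into a new first group. Both properties persist, because a group that lost a vertex in this move is now preceded by only two vertices. The first group spans at most one edge. A later group of size $j\le r-1$ adds at most $\binom j2+2j=\frac{j+3}2j\le\frac{r+2}2j$ edges. Hence $e_F(T)\le1+\frac{r+2}2(|T|-2)$.
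\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main:M}]
Fix a partition $V(K_n)=V_1\cup V_2$ with $|V_2|=\lceil n/2\rceil$, and put
\[
 m=\Big\lfloor\frac{n}{2(r+4)(r+h)}\Big\rfloor,\qquad
 p=\Big(\frac{16r}{m}\Big)^{2/(r+2)},\qquad
 d=\Big\lfloor\frac{pm}8\Big\rfloor,\qquad
 s=\lceil\sqrt n\,\rceil .
\]
As $r\ge4$, we have $p=\Omega(n^{-1/3})$ and $d=\Omega(n^{2/3})$, so the numerical conditions of Lemma~\ref{lem:factor} hold. It remains to show that Maker can build an $(m,d,s)$-good graph. We apply Theorem~\ref{thm:criterion} to four types of games on subsets $X_i$ of $E(K_n)$, one type for each property.

\smallskip\noindent\emph{Type 1.}
For each vertex $v$, the board $X_i$ consists of the edges from $v$ to $V_1\sm\{v\}$. Maker's goal is to claim at least $p|X_i|/2$ of them. Since $|X_i|\ge m$, she then has at least $2d$ such edges, which gives~\ref{G:deg}.

\smallskip\noindent\emph{Type 2.}
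For each $s$-set $S$ and $m$-set $U$, the board $X_i$ consists of the edges between $S$ and $U\sm S$. The goal is again to claim at least $p|X_i|/2$ of them. Since $|X_i|\ge sm/2$, she then has at least $2ds$ such edges, so some vertex of $S$ has at least $2d$ neighbours in $U$. This gives~\ref{G:exp}.

\smallskip\noindent\emph{Type 3.}
Let $k=\lfloor d/r\rfloor$. In each $d$-set, fix a copy of the blow-up $K_{r-1}(k)$ and take its edges as the board. The goal is a transversal copy of $K_{r-1}$, which gives~\ref{G:clique}. Note that $kp^{r/2}\ge mp^{(r+2)/2}/(16r)=1$.

\smallskip\noindent\emph{Type 4.}
Let $\cI,\cJ,W$ be as in~\ref{G:link}. Number the vertices of each set in $\cI\cup\cJ$ from $1$ to $r$, and do the same for the sets $I$ and $J$ of the link that defines $F$. Split $W$ into $m$-sets $W_u$, one for each inner vertex $u$ of that link. Consider the blow-up $F(m)$ in which the classes of $a$, $a'$ and $u$ are $\cI$, $\cJ$ and $W_u$.

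We identify the edges of $F(m)$ with distinct edges of $K_n$. Those inside $W$ are edges of $K_n$ already. If $u$ is joined in the link to the $j$th vertex of $I$, then the edge between $w\in W_u$ and $I'\in\cI$ is identified with the edge from $w$ to the $j$th vertex of $I'$. Edges at $\cJ$ are treated in the same way. These edges form the board, and the goal is a transversal copy of $F$. Such a copy corresponds to a link as required in~\ref{G:link}. Note that $mp^{(r+2)/2}\ge1$.

\smallskip
Theorem~\ref{thm:CJ}\,\ref{chernoff} applies to Types~1 and~2, and Lemmas~\ref{lem:blowup} and~\ref{lem:sparse} apply to Types~3 and~4. They give a constant $\delta=\delta(r)>0$ such that $\pi_i\le e^{-\delta p|X_i|}$ for all our games. The numbers of games and the sizes of their boards are as follows, where for Type~3 we use $pk^2=\Omega(dp^2n)$.
\[
\begin{array}{l|cccc}
 \text{type} & 1 & 2 & 3 & 4\\ \hline
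 \text{number of games, at most} & n & 4^n & n^d & n^n\\
 p|X_i| & \Omega(n^{2/3}) & \Omega(n^{7/6}) & \Omega(dn^{1/3}) & \Omega(n^{5/3})
\end{array}
\]
For each type, $p|X_i|$ is of larger order than the logarithm of the number of games. So if $b\le\delta/(16p)$, then
\[
 \sum_i\pi_i\,e^{8bp^2|X_i|}\le\sum_ie^{-\delta p|X_i|/2}=o(1),
\]
and Maker wins all the games by Theorem~\ref{thm:criterion}. Since $1/p=\Theta(n^{2/(r+2)})$, this completes the proof.
\end{proof}

\subsection{Good graphs contain $K_r$-factors (Lemma~\ref{lem:factor})}\label{sec:factor}

The following lemma provides a set $Z$ of vertices that we may use freely, because whatever is left of it can be tiled at the end.

\begin{lemma}\label{lem:absorbing}
Suppose that $G$ satisfies~\ref{G:link} and that $|V_2|\ge(r+4)(r+h)m$. Then there are disjoint sets $A,Z\se V_2$ with $|Z|\ge(r+1)m$ such that $G[A\cup Z']$ has a $K_r$-factor for every $Z'\se Z$ for which $r$ divides $|A\cup Z'|$.
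\end{lemma}

We first deduce Lemma~\ref{lem:factor}. As in~\cite{LN}, we begin with the vertices that have few neighbours in $Z$. In place of Haxell's theorem we then use a greedy argument with two reservoirs, a device that appears for instance in~\cite{HKMP}.

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Take $A$ and $Z$ from Lemma~\ref{lem:absorbing}, and split $Z=Z_1\cup Z_2$ with $|Z_1|=m$ and $|Z_2|\ge rm$. Put $Y=V(G)\sm(A\cup Z)$, so that $V_1\se Y$. It suffices to cover $Y$ by disjoint $r$-cliques inside $Y\cup Z$. Indeed, the remaining vertices then form a set $A\cup Z'$ of size divisible by $r$.

We use the following fact twice.
\begin{itemize}
\item[($*$)] If $|L|<s$ and every vertex of $L$ has at least $2d$ neighbours in a set $U$, then $L$ can be covered by disjoint $r$-cliques inside $L\cup U$.
\end{itemize}
To see this, treat the vertices of $L$ in turn. Each has at least $2d-rs\ge d$ neighbours in $U\sm L$ that have not been used yet, and by~\ref{G:clique} these contain a $K_{r-1}$.

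\smallskip\noindent\emph{Step 1.}
Let $L$ be the set of vertices of $Y$ with fewer than $2d$ neighbours in $Z_1$. Then $|L|<s$ by~\ref{G:exp}. Using~\ref{G:deg} and~($*$), cover $L$ by disjoint cliques inside $L\cup V_1\se Y$.

\smallskip\noindent\emph{Step 2.}
Suppose that the set $U$ of uncovered vertices of $Y$ has size at least $m\ge s$. By~\ref{G:exp}, some vertex of $U$ has at least $2d$ neighbours in $U$, so $U$ contains an $r$-clique by~\ref{G:clique}. Add such cliques until fewer than $m$ vertices of $Y$ are uncovered.

\smallskip\noindent\emph{Step 3.}
As long as some uncovered vertex of $Y$ has at least $2d$ uncovered neighbours in $Z_2$, use~\ref{G:clique} to cover it together with $r-1$ of them. This happens fewer than $m$ times, so at least $m$ vertices of $Z_2$ stay uncovered. By~\ref{G:exp}, fewer than $s$ vertices of $Y$ are uncovered when we stop.

\smallskip\noindent\emph{Step 4.}
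None of these vertices lies in $L$, so each has at least $2d$ neighbours in $Z_1$. No vertex of $Z_1$ has been used so far, and~($*$) completes the cover.
\end{proof}

Arranging small absorbers according to a sparse template is an idea of Montgomery~\cite{Montgomery}; see~\cite{NP} for its use with clique factors. Here the template is just a path. We find it by the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}.

\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
In $V_2$, choose $(r+3)m$ disjoint $r$-sets, called \emph{blocks}, and a set $W$ of $(r+4)hm$ further vertices. We maintain a family $\cU$ of unvisited blocks, a family $\cD$ of discarded blocks, and a sequence $P$ of blocks in which consecutive blocks are joined by links. Initially all blocks are in $\cU$. While $|\cU|>m$, perform the first of the following operations that is possible.
\begin{itemize}
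\item If $P$ is empty, move any block from $\cU$ to $P$.
\item If there is a link from the last block of $P$ to some $J\in\cU$ with all inner vertices in $W$, choose one. Move $J$ to the end of $P$ and delete the inner vertices of this link from $W$.
\item Move the last block of $P$ to $\cD$.
\end{itemize}
Each block moves at most twice, so the process stops, and it does so with $|\cU|=m$. At most $(r+3)m$ links were chosen, so $|W|\ge hm$ at the end. Since $\cU$ and $W$ only shrink, there is no link between a block of $\cD$ and a block of $\cU$ with all inner vertices in $W$. Thus $|\cD|<m$ by~\ref{G:link}. Hence $P=(I_1,\dots,I_\ell)$ with $\ell>(r+1)m$, and the links between consecutive blocks of $P$ have disjoint sets of inner vertices.

Let $Z$ consist of one vertex from each $I_j$. Let $A$ consist of the other vertices of $I_1,\dots,I_\ell$ and the inner vertices of the $\ell-1$ links.

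Suppose that $Z'\se Z$ and that $r$ divides $|A\cup Z'|$. As $r$ divides $h$, it also divides the number of vertices of $A\cup Z'$ that lie in blocks. List these vertices block by block, in the order of $P$, and cut the list into consecutive $r$-sets. Every block contributes at least $r-1$ vertices to the list, so none of these $r$-sets meets three blocks. Each such set $S$ therefore lies in $I_j\cup I_{j+1}$ for some $j<\ell$, and the link between these two blocks contains an $S$-absorber. By Observation~\ref{obs:absorber}, we can tile each $S$ together with the inner vertices of this absorber, and tile the inner vertices of every other absorber on their own. The result is a $K_r$-factor of $G[A\cup Z']$.
\end{proof}

\section{Breaker's strategy}\label{sec:Breaker}

As in~\cite{LN}, Breaker fixes a vertex $v$ and keeps it out of all of Maker's $r$-cliques. He does this by blocking every clique through $v$ just before it is completed. The point is to show that a single move of Maker never leaves him too many cliques to block.

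Let $e=xy$ be an edge avoiding $v$, and write $T_e=\{v,x,y\}$. An \emph{$e$-threat} is a pair $(S,f)$, where $S\supseteq T_e$ is an $r$-set and $f\in\binom S2\sm\binom{T_e}2$. Its \emph{support} is the edge set $\binom S2\sm\big(\binom{T_e}2\cup\{f\}\big)$. The threat is \emph{active} if Maker owns its support. Put
\[
 q=\big\lceil4r^2n^{2/(r+2)}\big\rceil .
\]

\begin{lemma}\label{lem:threats}
Using at most $q$ edges per turn, and whatever else he claims, Breaker can ensure that for every edge $e$ avoiding $v$ there are always fewer than $q$ active $e$-threats.
\end{lemma}

We prove the lemma in Section~\ref{sec:threats}, after deducing Breaker's half of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main:B}]
For $C\ge8r^2+4$ we have $b\ge2q+2$. In every turn Breaker follows Lemma~\ref{lem:threats}. If Maker has just claimed an edge $e=xy$ avoiding $v$, he also claims those of the following edges that are free:
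\begin{enumerate}[label={(B\arabic*)}]
\item\label{B:root} the edges $vx$ and $vy$;
\item\label{B:threat} the edge $f$ of every active $e$-threat $(S,f)$.
\end{enumerate}
This takes at most $2q+2$ edges, and he uses any remaining moves arbitrarily.

Suppose that Maker nevertheless claims all edges inside an $r$-set $S$ containing $v$. By~\ref{B:root}, for each $x\in S\sm\{v\}$ she claimed $vx$ before the other $r-2\ge2$ edges of this clique at $x$. So the last two edges of the clique that she claimed, say $e$ and then $f$, both avoid $v$. Just after she claimed $e$, the pair $(S,f)$ was an active $e$-threat. Breaker then took $f$ by~\ref{B:threat}, a contradiction. Hence $v$ lies in no $r$-clique of Maker's graph, and she has no $K_r$-factor.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:threats}}\label{sec:threats}

We apply Lemma~\ref{lem:beck} to unions of many threats, as Bednarska and {\L}uczak~\cite{BL} do with their fans. We use only logarithmically many threats at a time, so their overlaps can be handled by the moment calculation of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}.

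\begin{proof}[Proof of Lemma~\ref{lem:threats}]
Put $p=1/(q+1)$ and $t=\lceil3\log_2n\rceil$. The choice of $q$ gives
\begin{equation}\label{eq:eta}
 np^{(r+2)/2}\le\frac1{4r^2}.
\end{equation}
Fix an edge $e$ avoiding $v$. For a sequence $\sigma$ of $e$-threats, with repetitions allowed, let $A_\sigma$ be the union of their supports. We claim that
\begin{equation}\label{eq:moment}
 \sum_{\sigma\text{ of length }t}p^{|A_\sigma|}\le(q/2)^t.
\end{equation}
By induction on the length, it suffices to show that every sequence $\sigma$ of length less than $t$ satisfies
\begin{equation}\label{eq:step}
 \sum_{(S,f)}p^{\nu(S,f)}\le q/2,
\end{equation}
where the sum is over all $e$-threats and $\nu(S,f)$ counts the edges of the support of $(S,f)$ outside $A_\sigma$.

Let $W$ be the union of $T_e$ and the $r$-sets of the threats in $\sigma$, so that $|W|\le rt$. We split the sum according to $k=|S\cap W|\in\{3,\dots,r\}$. There are at most $r^2(rt)^{k-3}n^{r-k}$ threats with a given $k$. Every pair in $S$ that does not lie inside $W$, except possibly $f$, is counted by $\nu(S,f)$. Hence
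\[
 \nu(S,f)\ge\binom r2-\binom k2-1=\frac{(r-k)(r+k-1)}2-1,
\]
and the threats with a given $k<r$ contribute at most
\[
 r^2(rt)^{k-3}\,p^{-1}\big(np^{(r+k-1)/2}\big)^{r-k}.
\]
For $k=3$ this is at most $(q+1)/4$, by~\eqref{eq:eta}. For $3<k<r$ the expression in the last bracket is at most $p^{1/2}$, so the contribution is $O(t^r\sqrt q\,)=o(q)$. The threats with $k=r$ contribute at most their number, which is $O(t^r)=o(q)$. This proves~\eqref{eq:step}, and with it~\eqref{eq:moment}.

Now apply Lemma~\ref{lem:beck} to the sets $A_\sigma$, over all edges $e$ avoiding $v$ and all sequences $\sigma$ of $t$ $e$-threats. By~\eqref{eq:moment}, Breaker can ensure that Maker owns $A_\sigma$ for at most
\[
 (q+1)\binom n2(q/2)^t<n^3\,2^{-t}q^t\le q^t
\]
pairs $(e,\sigma)$. If some edge $e$ had $q$ active threats, then the sequences formed from them would already give $q^t$ such pairs.
\end{proof}

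\end{document}
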